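\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\D{\mathcal D}
\def\W{\mathcal W}
\def\eps{\varepsilon}
\def\diam{\operatorname{diam}}

\begin{document}

\title{Countable intersections of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E,F\subset\R$ be strongly separated self-similar sets, not necessarily homogeneous, whose dimensions add up to less than $1$. We show that for almost every choice of the contraction ratios of $F$, the intersection $E\cap f(F)$ is countable for every affine map $f$, with uniform bounds on its Cantor--Bendixson rank and its covering numbers. Thus no uncountable set embeds affinely into both $E$ and $F$. For closed $\times p$- and $\times q$-invariant sets with $\log p/\log q\notin\Q$ and dimension sum less than $1$, we prove the same for all slopes outside a set of dimension less than $1$. For all slopes we obtain an explicit rate in the theorem of Shmerkin and Wu on Furstenberg's intersection conjecture.
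\end{abstract}

\maketitle

\section{Introduction}

A set $Z\subset\R$ \emph{embeds affinely} into $E\subset\R$ if $g(Z)\subset E$ for some affine map $g$. Affine maps are invertible throughout. The set $Z$ embeds into both $E$ and $F$ exactly when an affine copy of $Z$ lies in $E\cap f(F)$ for some affine $f$. So the size of these intersections measures how much $E$ and $F$ have in common.

Feng, Huang and Rao \cite{FHR} proved that, for self-similar sets satisfying suitable separation conditions, $\dim_H(E\cap f(F))<\dim_HF$ unless all of $F$ embeds affinely into $E$. They conjectured that such an embedding forces arithmetic relations between the contraction ratios. Behind their work is a conjecture of Furstenberg \cite{Fu70}, since proved by Shmerkin \cite{Sh} and Wu \cite{Wu19}. If $\log p/\log q\notin\Q$ and $A,B\subset[0,1]$ are closed sets invariant under $\times p$ and $\times q$ modulo $1$ respectively, then
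\begin{equation}\label{e-SW}
\overline{\dim}_B(A\cap f(B))\le\max\{0,\dim_HA+\dim_HB-1\}
\end{equation}
for every affine $f$.

When $\dim_HA+\dim_HB<1$, the dimension count behind \eqref{e-SW} gives a negative number, and one expects very few common points. But \eqref{e-SW} only says that the dimension is zero. It leaves room for a common Cantor subset, and it comes with no rate. The aim of this paper is to go below dimension zero in this whole range.

We first fix some terminology. Write $N_\delta(Z)$ for the least number of intervals of length $\delta$ covering $Z$, and $Z^{(j)}$ for the $j$-th derived set of $Z$. Logarithms are to base $2$.

\begin{de}
A family of compact subsets of $\R$ is \emph{uniformly thin} if there is $C\in\N$ such that every member $Z$ satisfies
\[
Z^{(C)}=\emptyset\qquad\text{and}\qquad N_\delta(Z)\le\exp\big((\log\log(1/\delta))^C\big)\quad\text{for }0<\delta<1/C .
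\]
In particular every member is countable.
\end{de}

Consider two iterated function systems on $\R$, each with at least two maps,
\[
\Phi=\{\phi_i(x)=\alpha_ix+a_i\},\qquad \Psi_\tau=\{\psi_j(y)=\tau\beta_jy+b_j\},
\]
where $\alpha_i,\beta_j\neq0$. We assume that $\Phi$ is contracting and satisfies the strong separation condition (SC), that is, its attractor $E$ is the disjoint union of the sets $\phi_i(E)$. Let $\mathcal T$ be the open set of $\tau>0$ for which $\Psi_\tau$ is contracting and satisfies the SC. Let $F_\tau$ be its attractor, and put
\[
D(\tau)=\dim_HE+\dim_HF_\tau .
\]
Our main result is the following.

\begin{thm}\label{thm-main}
For Lebesgue almost every $\tau\in\mathcal T$ the following hold.
\begin{itemize}
\item[(i)] If $D(\tau)<1$, then the family $\{E\cap f(F_\tau): f\text{ affine}\}$ is uniformly thin. In particular, no uncountable set embeds affinely into both $E$ and $F_\tau$.
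\item[(ii)] Whatever the value of $D(\tau)$,
\[
\sup_f\dim_H(E\cap f(F_\tau))=\sup_f\overline{\dim}_B(E\cap f(F_\tau))=\max\{0,D(\tau)-1\},
\]
where $f$ runs over the $C^1$ diffeomorphisms of $\R$.
\end{itemize}
Moreover, on a compact interval where $D(\tau)\le D_0<1$, the set of $\tau$ for which (i) fails has packing dimension at most $D_0$.
\end{thm}

The set $E$ and the translations $b_j$ are arbitrary, and the exceptional set does not depend on $f$. By Fubini's theorem the conclusions hold for almost every admissible vector of contraction ratios. They also apply inside the family of central Cantor sets $C_\beta$, since $C_\beta$ is an affine copy of the attractor of $\{\beta y,\beta y+1\}$. The threshold in (i) is sharp: if $D(\tau)>1$, then by Marstrand's slicing theorem \cite{Ma} some affine intersection has positive dimension.

For Furstenberg's sets the ratios are fixed, and the slope serves as the parameter.

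\begin{thm}\label{thm-slopes}
Let $p,q\ge2$ be integers with $\log p/\log q\notin\Q$. Let $A,B\subset[0,1]$ be closed and invariant under $\times p$ and $\times q$ modulo $1$ respectively, with $\dim_HA+\dim_HB<1$. There is a set $\Theta\subset\R$ of packing dimension at most $\dim_HA+\dim_HB$ such that, for every nonzero $t\notin\Theta$, the family $\{A\cap(tB+s):s\in\R\}$ is uniformly thin.
\end{thm}

The same method gives a rate in \eqref{e-SW}, this time with no exceptions.

\begin{thm}\label{thm-rate}
For $A,B$ as in Theorem \ref{thm-slopes} there is $C$ such that, for every affine $f$ and all $0<\delta<1/C$,
\[
N_\delta(A\cap f(B))\le\delta^{-\epsilon(\delta)},\qquad\text{where }\ \epsilon(\delta)=\frac{(\log\log\log(1/\delta))^C}{\log\log(1/\delta)} .
\]
\end{thm}

\begin{cor}\label{cor-digits}
Let $p,q$ be as above. Let $\mathcal A$ and $\mathcal B$ be non-empty sets of base $p$ and base $q$ digits with $\frac{\log\#\mathcal A}{\log p}+\frac{\log\#\mathcal B}{\log q}<1$. There is $C$ such that, for large $X$, at most $X^{(\log\log\log X)^C/\log\log X}$ positive integers up to $X$ have all their base $p$ digits in $\mathcal A$ and all their base $q$ digits in $\mathcal B$.
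\end{cor}

Let us compare these statements with earlier work. Yu \cite{Yu} showed that the intersections in Theorem \ref{thm-slopes} are sparse, and gave quantitative bounds when the dimensions add up to less than $1/2$. Burrell and Yu \cite{BY} obtained counts of the form $O(X^\eps)$ for problems like that of Corollary \ref{cor-digits}. We know of no earlier rate, and no earlier countability theorem, valid for all dimension sums below $1$. For non-homogeneous sets, the embedding conjecture of \cite{FHR} was studied in \cite{FX, AHW}, and the first slicing bounds of Furstenberg type are due to Shmerkin and Usuki \cite{SU}. We claim no priority for Theorem \ref{thm-main}(ii) in the cases they cover; we include it because it is obtained together with (i). Two questions are left open: whether countable can be improved to finite, and whether the exceptional parameters in Theorems \ref{thm-main} and \ref{thm-slopes} reduce to the evident resonances.

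Here is the idea of the proof. A point $x\in E\cap(tF_\tau+s)$ gives an equation for $W=(\tau,t,s)$. At small scales the equation says that a linear functional $\ell_x$ of $W$ takes its values in a set of dimension $D(\tau)$. So a set of parameters with large intersections has many small projections. Suppose that its own dimension is larger than that of these projections. Of two functionals at distance $2^{-T}$, at least one must then gain a definite amount of entropy between the scales $2^{-T}$ and $2^{-2T}$. An uncountable intersection supplies a binary tree of functionals. Descending it, always on the side that gains, produces more entropy than a real random variable can have.

The entropy gain between nearby directions is a finitary form of the mechanism in Wu's projection theorem with countably many exceptions \cite{Wu25}, and it rests on Hochman's inverse theorem \cite{Ho}. The use of evaluation at a point as a projection of a space of affine maps comes from Algom, Hochman and Wu \cite{AHW}, who combined it with a theorem of Orponen \cite{Or} to study embeddings. Here the functionals come from an arbitrarily sparse intersection, so we need a statement about finitely many directions that is uniform in the measure.

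Section \ref{S-2} proves that statement. Section \ref{S-3} relates the size of an intersection to the trees it contains. Section \ref{S-4} counts the parameters that carry a tree and proves Theorem \ref{thm-main}. Section \ref{S-5} proves Theorems \ref{thm-slopes} and \ref{thm-rate} and Corollary \ref{cor-digits}.

\section{Entropy along a tree of projections}\label{S-2}

We write $H$ and $I$ for Shannon entropy and mutual information, and $\D_n$ for the partition into dyadic intervals of length $2^{-n}$. For a bounded random vector $X$ put $[X]_n=\lfloor2^nX\rfloor$, coordinatewise. If $\G$ is a finite $\sigma$-algebra, $H_\G(Y)$ is the random variable whose value on an atom of $\G$ is the entropy of $Y$ conditioned on that atom. Thus $\E H_\G(Y)=H(Y|\G)$.

Two facts are used repeatedly. If $X$ is confined to a set of diameter $r2^{-n}$ on each atom of $\G$, then $H([X]_n|\G)=O(\log(2+r))$. And for any sequence $(c_i)$,
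\begin{equation}\label{e-tel}
\sum_{i=0}^{N-1}(c_{i+l}-c_i)=\sum_{i=N}^{N+l-1}c_i-\sum_{i=0}^{l-1}c_i .
\end{equation}

For a measure $\mu$, a \emph{level $k$ component} is the conditional measure $\mu_Q$ on an interval $Q\in\D_k$, chosen with probability $\mu(Q)$.

\begin{thm}[Hochman {\cite[Theorem 2.7]{Ho}}]\label{thm-Ho}
For $\eps>0$ and $m\in\N$ there is $\delta>0$ such that the following holds for all large $M$. Let $\mu,\nu$ be probability measures on $[0,1)$ with $H(\mu*\nu,\D_M)<H(\mu,\D_M)+\delta M$. Then all but at most $\eps M$ of the levels $k\in\{1,\dots,M\}$ are of one of two types:
\begin{itemize}
\item[(1)] with probability $>1-\eps$, a level $k$ component of $\mu$ has $\D_{k+m}$-entropy $>(1-\eps)m$;
\item[(2)] with probability $>1-\eps$, a level $k$ component of $\nu$ has $\D_{k+m}$-entropy $<\eps m$.
\end{itemize}
\end{thm}

We need a version in which the summands are only nearly independent.

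\begin{lem}\label{lem-inv}
For $0<\eps<1/2$ and $m\in\N$ there is an integer $\Gamma\ge1/\eps$ with the following property. Let $T\ge\Gamma$, let $U,V$ be bounded real random variables, and let $\G$ be a finite $\sigma$-algebra for which $[U]_0$ is measurable. Suppose that
\begin{itemize}
\item[(a)] $H([V]_0|\G)\le T/\Gamma$ and $I([U]_T;[V]_T|\G)\le T/\Gamma$;
\item[(b)] $H([U+V]_T|\G)\le H([U]_T|\G)+T/\Gamma$;
\item[(c)] $\frac1T\sum_{i<T}\P\big(H_{\G,[U]_i}([U]_{i+m})>(1-\eps)m\big)\le\eps$.
\end{itemize}
Then $H([V]_T|\G)\le20\eps T$.
\end{lem}

\begin{proof}
We take $M$ large in terms of $\eps,m$, and then $\Gamma\ge M^2$ large in terms of $M$. Implied constants are absolute. Let $i$ be independent of everything else and uniform in $\{0,\dots,T-M\}$. Let $\mu$ be the conditional law of the fractional part of $2^iU$ given $(\G,i,[U]_i)$. Let $\nu$ be that of the fractional part of $2^iV$ given $\mathcal H=\sigma(\G,i,[U]_i,[V]_i)$, and let $\rho$ be the joint law of the two fractional parts given $\mathcal H$.

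On $\D_M\times\D_M$, the expected relative entropy of $\rho$ with respect to $\mu\times\nu$ is
\[
I([U]_{i+M};[V]_{i+M}\,|\,\G,i,[U]_i)\le I([U]_{i+M};[V]_T\,|\,\G,i,[U]_i).
\]
By the chain rule, \eqref{e-tel} and (a), this is at most $2M/\Gamma$. By Pinsker's inequality, for large $\Gamma$ the two measures are so close on this finite partition that the entropies of the sum of the discretized coordinates differ by at most $1$ in expectation. Hence, using \eqref{e-tel} and (b),
\begin{align*}
\E H(\mu*\nu,\D_M)&\le H([U+V]_{i+M}|\mathcal H)+O(1)\\
&\le H([U+V]_{i+M}\,|\,\G,i,[U+V]_i)+O(1)\\
&\le\tfrac MT H([U]_T|\G)+O(1).
\end{align*}
By \eqref{e-tel} again, $\E H(\mu,\D_M)\ge\frac MTH([U]_T|\G)-O(1)$. Also $H(\mu*\nu,\D_M)\ge H(\mu,\D_M)-O(1)$ always. So for large $M$, Markov's inequality shows that the hypothesis of Theorem \ref{thm-Ho} holds with probability at least $1-\eps$.

By \eqref{e-tel}, $H(\nu,\D_M)\le m+\frac1m\sum_{k=1}^MH(\nu,\D_{k+m}|\D_k)$. A level of type (2) contributes at most $2\eps$ to the right-hand side, and any level contributes at most $1$. By (c), the expected number of levels of type (1) is at most $8\eps M$. Thus $\E H(\nu,\D_M)\le12\eps M+m\le13\eps M$. On the other hand, conditioning further on $[U]_T$ and using \eqref{e-tel},
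\[
\E H(\nu,\D_M)\ge\tfrac MT\big(H([V]_T\,|\,\G,[V]_0,[U]_T)-2M\big).
\]
Together with (a) this gives $H([V]_T|\G)\le13\eps T+2M+2T/\Gamma\le20\eps T$.
\end{proof}

Fix $J\in\N$. Binary words of length $J$ are \emph{leaves}, and shorter binary words are \emph{nodes}. The \emph{children} of $b$ are $b0$ and $b1$. A leaf is \emph{below} $b$ if it begins with $b$.

\begin{de}\label{de-ftree}
A \emph{$(J,\Lambda)$-tree of functionals} consists of linear functionals $\ell_v$ on $\R^3$, one for each leaf $v$, and integers $T_b\ge\Lambda$, one for each node $b$, with the following properties. Put $\ell_b=\ell_{b0\cdots0}$ and $e_b=2^{T_b}(\ell_{b1}-\ell_{b0})$.
\begin{itemize}
\item[(i)] $\|\ell_u-\ell_v\|\le2^{-T_b}$ whenever $u,v$ are below $b$.
\item[(ii)] If a node $b'$ is a child of $b$, then $T_{b'}\ge\Lambda T_b$ and
\[
|w|\le T_b^2\big(|\ell_{b'}w|+|e_bw|+|e_{b'}w|\big)\qquad\text{for all }w\in\R^3.
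\]
\end{itemize}
\end{de}

Let $W$ be a bounded random vector in $\R^3$. Let $(\F_n)_{n\ge0}$ be increasing finite $\sigma$-algebras such that $[W]_n$ is $\F_n$-measurable, and let $L\in\N$. For a linear map $S$ on $\R^3$ put
\[
h_S(l)=\frac1{lL}\sum_{n<L}H([SW]_{n+l}\,|\,\F_n).
\]

\begin{prop}\label{prop-tree}
For $0<\eps<1/2$ and $m\in\N$ there is $J$ such that the following holds for each $R\ge1$ and all sufficiently large $\Lambda$. Let $(\ell_v)$ be a $(J,\Lambda)$-tree of functionals of norm at most $R$, and let $L\ge\Lambda\max_bT_b$. Suppose that for every leaf $v$ and node $b$,
\begin{equation}\label{e-por}
\frac1{2T_bL}\sum_{n<L}\sum_{i<2T_b}\P\Big(H_{\F_n,[\ell_vW]_{n+i}}\big([\ell_vW]_{n+i+m}\big)>(1-\eps)m\Big)\le\frac\eps2 .
\end{equation}
Then $h_{\rm id}(T_b)\le h_{\ell_v}(T_b)+50\eps$ for some node $b$ and leaf $v$.
\end{prop}

\begin{proof}
Take $\Gamma$ from Lemma \ref{lem-inv} and $J=20\Gamma+1$. Below, $o(1)$ tends to $0$ as $\Lambda\to\infty$, at a rate depending only on $R,\eps,m$. All linear maps that occur have norm $O(R)$.

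Let $\Lambda\le l\le l'\le2\max_bT_b$. If $\|S-S'\|\le2^{-l}$, then $h_S(l)=h_{S'}(l)+o(1)$. Also
\begin{equation}\label{e-mono}
h_S(l')\ge h_S(l)-o(1)\qquad\text{if }l'=2l\text{ or }l'\ge\Lambda l/2 .
\end{equation}
Indeed, $[SW]_k$ has entropy $O_R(1)$ given $\F_k$, so the chain rule gives
\[
H([SW]_{n+l'}|\F_n)\ge\sum_{j<\lfloor l'/l\rfloor}\Big(H([SW]_{n+jl+l}|\F_{n+jl})-O_R(1)\Big).
\]
Now average over $n$; shifting the range of $n$ by at most $l'$ has a negligible effect because $l'\le2L/\Lambda$.

\emph{Step 1: a path down the tree.} Let $b_0$ be the empty word. Given $b_j$, put $T_j=T_{b_j}$, and let $b_{j+1}$ be a child $b'$ of $b_j$ for which $h_{\ell_{b'}}(2T_j)$ is largest. Put
\[
a_j=h_{\ell_{b_j}}(T_j),\qquad a_j'=h_{\ell_{b_{j+1}}}(2T_j).
\]
By \eqref{e-mono}, $a_j'\ge a_j-o(1)$ and $a_{j+1}\ge a_j'-o(1)$. Since $0\le a_j\le2$, there is an even $j\le J-3$ with $a_{j+2}-a_j\le\theta:=1/(5\Gamma)$. For this $j$,
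\begin{equation}\label{e-sat}
a_j'-a_j,\quad a_{j+1}'-a_{j+1},\quad a_{j+1}-a_j\quad\text{are all at most }\theta+o(1).
\end{equation}

\emph{Step 2: no gain forces small fibres.} Let $i\in\{j,j+1\}$, and write $T=T_i$, $\ell=\ell_{b_i}$, $e=e_{b_i}$ and $\ell'=\ell_{b_i1}=\ell+2^{-T}e$. We claim that
\begin{equation}\label{e-fib}
h_{(\ell,e)}(T)\le a_i+20\eps .
\end{equation}
Let $n$ be independent of everything else and uniform in $\{0,\dots,L-1\}$. Put
\[
U=2^{n+T}\ell W,\qquad V=2^neW,\qquad \G=\sigma(n,\F_n,[U]_0).
\]
Then $U+V=2^{n+T}\ell'W$. By the chain rule, $H([U]_T|\G)=T(2h_\ell(2T)-h_\ell(T))$. Similarly $H([U+V]_T|\G)\le T(2h_{\ell'}(2T)-h_{\ell'}(T)+o(1))$. By the choice of $b_{i+1}$ and \eqref{e-sat}, both quantities are at most $T(a_i+2\theta+o(1))$.

Given $n$ and $\F_{n+T}$, the variables $[U]_0$ and $[V]_T$ have entropy $O_R(1)$. Therefore
\[
H([U]_T|\G)\ge H([U]_T|\G,[V]_T)\ge H([U]_T\,|\,n,\F_{n+T})-O_R(1)\ge T(a_i-o(1)).
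\]
Since $H([V]_0|\G)=O_R(1)$ and $2\theta<1/\Gamma$, conditions (a) and (b) of Lemma \ref{lem-inv} hold. Condition (c) follows from \eqref{e-por}. So $H([V]_T|\G)\le20\eps T$, which is \eqref{e-fib}.

\emph{Step 3: conclusion.} Put $\ell=\ell_{b_{j+1}}$, $e=e_{b_j}$ and $e'=e_{b_{j+1}}$. Then $h_\ell(T_j)=a_j+o(1)$. By \eqref{e-fib}, \eqref{e-mono} and \eqref{e-sat}, both $h_{(\ell,e)}(T_j)$ and $h_{(\ell,e')}(T_j)$ are at most $a_j+21\eps+o(1)$. Submodularity of entropy gives
\[
h_{(\ell,e,e')}(T_j)\le a_j+42\eps+o(1).
\]
By Definition \ref{de-ftree}(ii), $h_{\rm id}(T_j)$ exceeds the left-hand side by at most $O(T_j^{-1}\log T_j)=o(1)$.
\end{proof}

\section{Tubes and trees in an intersection}\label{S-3}

In this section and the next we fix a compact interval $\mathcal I\subset\mathcal T$, possibly a single point, and put $D=\max_{\mathcal I}D(\tau)$. Constants implied by $O$ and $\asymp$ depend only on $\Phi$, the numbers $\beta_j,b_j$, and $\mathcal I$, unless stated otherwise.

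Write $\phi_u,\psi_v$ for compositions, and $\alpha_u$ for the ratio of $\phi_u$. Let $y_\tau(\omega)\in F_\tau$ be the point with coding $\omega$. It is bounded together with its first two $\tau$-derivatives, uniformly in $\omega$ and $\tau\in\mathcal I$. We record three standard consequences of the SC.

First, for $\tau\in\mathcal I$ and $0<r'<r$, the part of $E\times F_\tau$ in any square of side $r$ is covered by $O((r/r')^D)$ squares of side $r'$.

Second, let $\omega\ne\omega'$ have a longest common prefix of length $k$, and put $\Delta=y_\tau(\omega)-y_\tau(\omega')$. Then $\Delta$ is $\tau^k$ times a constant times a function of $\tau$ that is bounded away from $0$ and has bounded derivative. Hence $\partial_\tau\Delta=(k/\tau+O(1))\Delta$. If $|\Delta|$ is small enough, it follows that
\begin{equation}\label{e-vel}
\partial_\tau\Delta=c\,\Delta\qquad\text{with}\qquad c\asymp\log(1/|\Delta|).
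\end{equation}

Third, let $f$ be affine and let $Z\subset E\cap f(F_\tau)$ have at least two points. Let $u,v$ be the longest words with $Z\subset\phi_u(E)$ and $Z\subset f\psi_v(F_\tau)$. Both of these sets have diameter $\asymp\diam Z$. So the map $\phi_u^{-1}f\psi_v$ has the form $y\mapsto ty+s$, with
\begin{equation}\label{e-norm}
R^{-1}\le|t|\le R,\qquad|s|\le R
\end{equation}
for a fixed constant $R$, and $\phi_u^{-1}(Z)\subset E\cap(tF_\tau+s)$. We call this passage \emph{renormalization}. A parameter $W=(\tau,t,s)$ is \emph{normalized} if $\tau\in\mathcal I$ and \eqref{e-norm} holds, and we write $Z(W)=E\cap(tF_\tau+s)$.

For an affine $f$ and an interval $Q\in\D_n$, count the intervals of $\D_{n+l}$ in $Q$ that contain a point of $E$ within distance $2^{-n-l}$ of $f(F_\tau)$. Let $M_\tau(l)$ be the maximum of this count over all $f$, $n\ge0$ and $Q$. Clearly $M_\tau(l+l')\le M_\tau(l)M_\tau(l')$, so
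\[
\gamma(\tau)=\lim_{l\to\infty}\frac{\log M_\tau(l)}l=\inf_l\frac{\log M_\tau(l)}l
\]
exists. If the distance $2^{-n-l}$ is replaced by $O(2^{-n-l})$, the count is $O(M_\tau(l))$, as one sees by translating $f$. The next lemma is a form of Furstenberg's magnification argument \cite{Fu70}.

\begin{lem}\label{lem-tube}
Let $\tau\in\mathcal I$.
\begin{itemize}
\item[(i)] $\overline{\dim}_B(E\cap f(F_\tau))\le\gamma(\tau)$ for every $C^1$ diffeomorphism $f$.
\item[(ii)] If $0<\gamma'<\gamma(\tau)$, there are a normalized $W=(\tau,t,s)$, a probability measure $\mu$ on $Z(W)$ and a constant $C$ such that $\mu(Q)\le C|Q|^{\gamma'}$ for all intervals $Q$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Fix $l$. For large $n$ and each $Q\in\D_n$, the map $f$ is within $2^{-n-l}$ of an affine map on $F_\tau\cap f^{-1}(Q)$. So $E\cap f(F_\tau)\cap Q$ meets at most $M_\tau(l)$ intervals of $\D_{n+l}$. The upper box dimension is therefore at most $l^{-1}\log M_\tau(l)$.

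(ii) Write $\gamma=\gamma(\tau)\le1$. For each $l$ choose $f$ and $Q\in\D_n$ attaining $M_\tau(l)\ge2^{\gamma l}$. Pick one point as in the definition from each counted interval, and let $\mu_l$ be the uniform measure on these points. Among the dyadic $Q'\subset Q$ of level at most $n+l$, choose one maximizing $\mu_l(Q')/|Q'|^{\gamma'}$, and let $n+k$ be its level. Then
\[
2^{-\gamma'k}\le\mu_l(Q')\le2^{l-k-\gamma l},
\]
so $l-k\ge l(\gamma-\gamma')/(1-\gamma')\to\infty$. By maximality, the conditional measure on $Q'$ gives mass at most $(|Q''|/|Q'|)^{\gamma'}$ to every dyadic $Q''\subset Q'$ of level at most $n+l$.

For large $l$ its support therefore has diameter comparable to $|Q'|$, with constants depending on $\gamma'$. So does the set of corresponding nearest points of $f(F_\tau)$. Let $\phi_u(E)$ and $f\psi_v(F_\tau)$ be the smallest cylinders containing these two sets, and push the measure forward by $\phi_u^{-1}$. The maps $\phi_u^{-1}f\psi_v$ stay in a compact set of invertible affine maps. A subsequential limit as $l\to\infty$ gives a measure with the required bound on some $E\cap g(F_\tau)$, with $g$ affine. Finally, renormalize its support.
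\end{proof}

\begin{de}\label{de-tree}
A family of points $(x_v)$, indexed by the leaves $v\in\{0,1\}^J$, is a \emph{$(J,\Lambda)$-tree} if the diameters $d_b=\diam\{x_v:v\text{ below }b\}$ satisfy $0<d_b\le2^{-\Lambda}$ for all nodes $b$, and $d_{b'}\le d_b^\Lambda$ whenever a node $b'$ is a child of $b$. It has \emph{resolution} $T$ if $d_b\ge2^{-T}$ for all nodes $b$. A parameter $W$ \emph{carries} the tree if all $x_v\in Z(W)$.
\end{de}

Let $\mathcal P_n$ be the partition of $E$ into the minimal-length cylinders $\phi_u(E)$ with $|\alpha_u|\le2^{-n}$. Each element of $\mathcal P_n$ contains at most $K=O(1)$ elements of $\mathcal P_{n+1}$. Two points in the same element of $\mathcal P_n$ and in different elements of $\mathcal P_{n+1}$ are at distance $\asymp2^{-n}$.

\begin{lem}\label{lem-comb}
Given $J$ and $\Lambda$, there is $C$ such that the following hold for $\tau\in\mathcal I$ and every affine $f$.
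\begin{itemize}
\item[(i)] If $Z$ is compact and $Z^{(J)}\ne\emptyset$, then $Z$ contains a $(J,\Lambda)$-tree.
\item[(ii)] Suppose that $Z\subset E\cap f(F_\tau)$ lies in one element of $\mathcal P_k$ and meets more than $\exp((\log l)^C)$ elements of $\mathcal P_{k+l}$, where $l\ge C$. Then there are words $u,v$ with $2^{-k-l-C}\le|\alpha_u|\le2^{-k+C}$ such that $\phi_u^{-1}f\psi_v$ is normalized and carries a $(J,\Lambda)$-tree of resolution $l+C$.
\end{itemize}
Consequently, let $\mathcal M$ be a family of affine maps such that no renormalization of a member carries a $(J,\Lambda)$-tree. Then $\{E\cap f(F_\tau):f\in\mathcal M\}$ is uniformly thin.
\end{lem}

\begin{proof}
(i) We show by induction that every neighbourhood of a point $x\in Z^{(j)}$ contains a $(j,\Lambda)$-tree in $Z$, a single point counting as a tree for $j=0$. Choose $x'\ne x$ in $Z^{(j-1)}$ close to $x$. Then join two $(j-1,\Lambda)$-trees lying in much smaller neighbourhoods of $x$ and $x'$.

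(ii) Call a set $S\subset\{k,\dots,k+l-1\}$ \emph{realized} if there are points of $Z$ indexed by $\{0,1\}^S$ with the following property: two points whose indices first differ at $n\in S$ lie in the same element of $\mathcal P_n$ and in different elements of $\mathcal P_{n+1}$. Subsets of realized sets are realized. As in \cite{PST}, we have
\begin{equation}\label{e-sig}
\#\{P\in\mathcal P_{k+l}:P\cap Z\neq\emptyset\}\le\sum_{S\text{ realized}}K^{\#S}.
\end{equation}
This follows by induction on $l$. Split $Z$ among at most $K$ elements of $\mathcal P_{k+1}$. A set $S$ realized in one part is realized in $Z$. If it is realized in at least two parts, then $S\cup\{k\}$ is realized in $Z$ as well, and the weight $K^{\#S+1}$ pays for all repetitions of $S$.

Let $\Lambda'$ be large in terms of $\Lambda$, and put $g=\lceil\log\Lambda'\rceil+2$. We claim that a set $S\subset\{k,\dots,k+l-1\}$ with $\#S>(\log l+2)^{Jg}$ contains integers $n_0<\dots<n_J$ with
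\begin{equation}\label{e-lac}
n_1-n_0\ge\Lambda',\qquad n_{j+1}-n_0\ge\Lambda'(n_j-n_0)\quad(1\le j<J).
\end{equation}
By translation assume $k=0$. Say that $n\in S$ \emph{turns at height} $h$, where $0\le h<\lceil\log l\rceil$, if the dyadic interval of length $2^{h+1}$ containing $n$ has $n$ in its left half and an element of $S$ in its right half. An element of $S$ is determined by the set of heights at which it turns. So some $n_0\in S$ turns at $Jg$ heights $h_1<\dots<h_{Jg}$. Let $n'_i\in S$ lie in the right half at height $h_i$. Then $2^{h_{i-1}}\le n_i'-n_0<2^{h_i+1}$ for $i\ge2$. The integers $n_j=n'_{jg}$ satisfy \eqref{e-lac}.

If all realized sets had at most $(\log l+2)^{Jg}$ elements, then \eqref{e-sig} would be at most $(Kl+1)^{(\log l+2)^{Jg}}\le\exp((\log l)^C)$. So some realized set $\{n_0,\dots,n_J\}$ satisfies \eqref{e-lac}. Its $2^{J+1}$ points have diameter $\asymp2^{-n_0}$. Renormalize them and keep those whose first index is $0$. For this family $d_b\asymp2^{-(n_{j+1}-n_0)}$ when $b$ has length $j$. It is therefore a $(J,\Lambda)$-tree of resolution $l+C$.

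For the last assertion, apply (i) to the renormalization of $E\cap f(F_\tau)$, and (ii) with $k=0$.
\end{proof}

\section{Counting the parameters that carry a tree}\label{S-4}

In this section we prove Theorem \ref{thm-main}. The following proposition is the key to all our results. For Theorems \ref{thm-slopes} and \ref{thm-rate} only the case $\gamma=0$ is needed, and then the measures $\mu_v$ can be Dirac masses.

\begin{prop}\label{prop-count}
Let $0<\sigma<1$, $0<\eps<(1-\sigma)/2$ and $\eta=(1-\sigma)\eps/24$. For every $C_0\ge1$ there is $J$, and then for every $C_1\ge1$ there is an integer $\Lambda$, such that the following holds with $\eta_1=2^{-J}\eta$.

Let $\gamma\ge0$ satisfy $D-\gamma\le\sigma$, and let $T,L$ be integers with $L\ge\Lambda T$. Let $\W$ be a set of normalized parameters such that each $W=(\tau,t,s)\in\W$ has these two properties:
\begin{itemize}
\item[(a)] $M_\tau(l)\le\min\{C_02^{(\gamma+\eta)l},\,C_12^{(\gamma+\eta_1)l}\}$ for all $l$;
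\item[(b)] $W$ carries a $(J,\Lambda)$-tree $(z_v)$ of resolution $T$, and for each leaf $v$ there is a probability measure $\mu_v$ on $Z(W)\cap[z_v-2^{-20T},z_v+2^{-20T}]$ with $H(\mu_v,\D_L)\ge(\gamma-\eta_1)L$.
\end{itemize}
Then $\W$ meets at most $2^{(\sigma+60\eps)L}$ dyadic cubes of side $2^{-L}$.
\end{prop}

\begin{proof}
Let $C_*\ge1$ be the constant in \eqref{e-values} below; it depends only on the fixed data. Choose $m$ with $\log(C_*C_0)\le\eta m/2$, and take $J$ from Proposition \ref{prop-tree} for $\eps,m$. As before, $o(1)$ tends to $0$ as $\Lambda\to\infty$, at a rate independent of $\gamma,T,L$ and $\W$. Note that $T\ge\Lambda$ if $\W\neq\emptyset$.

\emph{Step 1: the functionals.} For $x=ty_\tau(\omega)+s\in Z(W)$ let
\[
\ell_{W,x}=\big(t\,\partial_\tau y_\tau(\omega),\ y_\tau(\omega),\ 1\big)
\]
be the gradient of $(\tau,t,s)\mapsto ty_\tau(\omega)+s$ at $W$. For distinct nearby points $x,x'\in Z(W)$, \eqref{e-vel} gives
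\begin{equation}\label{e-diff}
\ell_{W,x}-\ell_{W,x'}=(x-x')\,(c,\,t^{-1},\,0),\qquad c\asymp\log\frac1{|x-x'|}.
\end{equation}

We check that $\ell_v=\ell_{W,z_v}$ is a $(J,\Lambda/2)$-tree of functionals. Let $T_b$ be the largest integer for which Definition \ref{de-ftree}(i) holds. By \eqref{e-diff}, $2^{-T_b}\asymp d_b\log(1/d_b)$. So $\frac12\log(1/d_b)\le T_b\le\log(1/d_b)\le T$, which gives the required growth of the $T_b$. Since $|z_{b10\cdots0}-z_{b00\cdots0}|\ge d_b/2$, we also have
\[
e_b=\kappa_b\big(1,\ (tc_b)^{-1},\ 0\big),\qquad|\kappa_b|\asymp1,\quad c_b\asymp T_b .
\]
For a child $b'$ of $b$ we have $c_{b'}\ge2c_b$. Hence $e_bw$ and $e_{b'}w$ control the first two coordinates of $w$ up to a factor $O(T_b)$, and $\ell_{b'}w$ then controls the third. This is Definition \ref{de-ftree}(ii).

Choose one parameter of $\W$ from each cube of side $2^{-L}$ that $\W$ meets. Up to an error $2^{-10T}$, there are $2^{O(2^JT)}=2^{o(1)L}$ possibilities for the list of functionals. We pass to the largest of the resulting classes, call it $\W'$, and fix the tree of functionals $(\ell_v)$ of one of its members. By \eqref{e-diff}, for $W\in\W'$ and $x$ in the support of its measure $\mu_v$,
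\begin{equation}\label{e-frozen}
\|\ell_{W,x}-\ell_v\|=O(2^{-10T}).
\end{equation}

Now let $W$ be uniformly distributed on $\W'$. Given $W$, choose points $x_v$ independently, with laws $\mu_v$. Let $\F_n$ be generated by $[W]_n$ and all the $[x_v]_n$. It suffices to prove that
\begin{equation}\label{e-goal}
H(W)\le(\sigma+55\eps)L .
\end{equation}
From now on $\Lambda/2\le l\le2T$.

\emph{Step 2: the entropy of $W$.} Put
\[
g_{v,n}(l)=H([x_v]_{n+l}\,|\,\F_n,W)=H([x_v]_{n+l}\,|\,[x_v]_n,W).
\]
By (b) and \eqref{e-tel},
\begin{equation}\label{e-g}
\frac1L\sum_{n<L}g_{v,n}(l)\ge(\gamma-\eta_1-o(1))\,l .
\end{equation}
Given $\F_n$ and $[W]_{n+l}$, fix a parameter $(\tau',t',s')\in\W'$ with this value of $[W]_{n+l}$. The point $x_v\in E$ lies in a known interval of $\D_n$ and is within $O(2^{-n-l})$ of $t'F_{\tau'}+s'$. So by (a),
\[
H([x_v]_{n+l}\,|\,\F_n,[W]_{n+l})\le(\gamma+\eta_1+o(1))\,l .
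\]
Put $I_n=I(\F_n;W)$. By the conditional independence of the $x_v$,
\begin{align*}
I_{n+l}-I_n&=H(\F_{n+l}|\F_n)-H(\F_{n+l}|\F_n,W)\\
&\le H([W]_{n+l}|\F_n)+\sum_v\big((\gamma+\eta_1+o(1))l-g_{v,n}(l)\big).
\end{align*}
Average over $n<L$ and use \eqref{e-tel} and \eqref{e-g}. Since $I_L=H(W)$, $I_l=O(2^Jl)$ and $2^J\eta_1=\eta$, we get
\begin{equation}\label{e-lower}
H(W)/L\le h_{\rm id}(l)+2\eta+o(1).
\end{equation}

\emph{Step 3: the entropy of the projections.} Fix a leaf $v$, and write $x=x_v=ty_\tau(\omega)+s$. Let $n\ge10T$; this excludes a proportion $o(1)$ of the $n<L$. On each atom of $\F_n$ fix a value $W'=(\tau',t',s')$ that $W$ takes there, and put $y'=y_{\tau'}(\omega)\in F_{\tau'}$. By Taylor's formula and \eqref{e-frozen},
\begin{equation}\label{e-taylor}
\ell_vW=x-t'y'+(\ell_vW'-s')+O(2^{-n-10T}).
\end{equation}
Write $U_i=[\ell_vW]_{n+i}$ and $X_i=[x]_{n+i}$, and let $i+k\le10T$. By \eqref{e-taylor}, the data $\F_n,U_i,X_i$ confine $(x,y')\in E\times F_{\tau'}$ to a square of side $O(2^{-n-i})$. If $U_{i+k}$ is given as well, then $x$ is within $O(2^{-n-i-k})$ of a known translate of $t'F_{\tau'}$. Hence
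\begin{equation}\label{e-values}
\begin{aligned}
&\text{given }\F_n,U_i,X_i:&&(U_{i+k},X_{i+k})\text{ takes at most }C_*2^{Dk}\text{ values},\\
&\text{given }\F_n,U_{i+k},X_i:&&X_{i+k}\text{ takes at most }C_*M_{\tau'}(k)\text{ values}.
\end{aligned}
\end{equation}

Put $f_i=H(X_i|\F_n,U_i)$. Then $g_{v,n}(i)\le f_i\le i$. Since $X_0$ is $\F_n$-measurable and $U_0$ takes $O(1)$ values on each atom, the first line of \eqref{e-values} gives $H(U_l|\F_n)\le Dl+O(1)-f_l$. By \eqref{e-g},
\begin{equation}\label{e-upper}
h_{\ell_v}(l)\le D-\gamma+\eta_1+o(1)\le\sigma+\eta+o(1).
\end{equation}

\emph{Step 4: verification of \eqref{e-por}.} Keep $v$ and $n\ge10T$, and let $i<l$. On each atom of $(\F_n,U_i)$, compute the following two quantities with the conditional law on that atom:
\[
\varphi=H(X_{i+m}\,|\,U_{i+m},X_i),\qquad\iota=I(U_{i+m};X_i).
\]
Put $\gamma^+=(\gamma+\eta)m+\log(C_*C_0)$. By \eqref{e-values} and (a), $\varphi\le\gamma^+$ on every atom. So the random variable $\xi=\iota+\gamma^+-\varphi$ is non-negative. By the first line of \eqref{e-values},
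\[
H_{\F_n,U_i}(U_{i+m})\le\iota+Dm+\log C_*-\varphi\le\sigma m+\xi .
\]
The chain rule gives $\E(\varphi-\iota)=f_{i+m}-f_i$, and by \eqref{e-tel},
\[
\sum_{i<l}(f_{i+m}-f_i)\ge m\,(g_{v,n}(l)-m).
\]
By \eqref{e-g}, the average of $\E\xi$ over $i<l$ and $10T\le n<L$ is therefore at most
\[
\gamma^+-(\gamma-\eta_1-o(1))m\le3\eta m .
\]
The event $H_{\F_n,U_i}(U_{i+m})>(1-\eps)m$ forces $\xi\ge(1-\sigma)m/2$. By Markov's inequality its average probability is at most $6\eta/(1-\sigma)=\eps/4$. Adding the $n<10T$ changes this by $o(1)$. Taking $l=2T_b$, we obtain \eqref{e-por}.

Proposition \ref{prop-tree} now gives $b$ and $v$ with $h_{\rm id}(T_b)\le h_{\ell_v}(T_b)+50\eps$. With \eqref{e-lower} and \eqref{e-upper} for $l=T_b$, this yields $H(W)/L\le\sigma+50\eps+3\eta+o(1)$. This proves \eqref{e-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Call $\tau\in\mathcal I$ \emph{exceptional} if for all $J,\Lambda$ some normalized $(\tau,t,s)$ carries a $(J,\Lambda)$-tree. If $\gamma(\tau)>0$, then $\tau$ is exceptional by Lemmas \ref{lem-tube}(ii) and \ref{lem-comb}(i), because the support of a non-atomic measure is perfect. We claim that for $0<\sigma<1$,
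\begin{equation}\label{e-pack}
\dim_P\{\tau\in\mathcal I:\ \tau\text{ is exceptional and }D-\gamma(\tau)\le\sigma\}\le\sigma ,
\end{equation}
where $\dim_P$ is packing dimension.

Fix $\eps$ and $\eta$ as in Proposition \ref{prop-count}. For each $\tau$ in this set make the following choices, in order.
\begin{itemize}
\item Choose an integer $C_0$ with $M_\tau(l)\le C_02^{(\gamma(\tau)+\eta)l}$ for all $l$. This determines $J$ and $\eta_1$.
\item Choose an integer $C_1$ with $M_\tau(l)\le C_12^{(\gamma(\tau)+\eta_1)l}$ for all $l$. This determines $\Lambda$.
\item Choose a rational $\gamma\in[\gamma(\tau),\gamma(\tau)+\eta_1/2]$.
\item If $\gamma(\tau)=0$, choose a normalized $W=(\tau,t,s)$ carrying a $(J,\Lambda)$-tree $(z_v)$, of some integer resolution $T$. Let $\mu_v$ be the Dirac mass at $z_v$.
\item If $\gamma(\tau)>0$, choose $W$ and $\mu$ from Lemma \ref{lem-tube}(ii), with $\gamma'>\gamma(\tau)-\eta_1/2$. Choose a $(J,\Lambda)$-tree $(z_v)$ in the support of $\mu$, of some integer resolution $T$. Let $\mu_v$ be $\mu$ conditioned on $[z_v-2^{-20T},z_v+2^{-20T}]$.
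\end{itemize}
In both cases there is an integer $L_0$ such that (a) and (b) of Proposition \ref{prop-count} hold for all $L\ge L_0$. There are countably many possibilities for $(C_0,C_1,\gamma,T,L_0)$. For each of them, the proposition shows that the corresponding set of $\tau$ has upper box dimension at most $\sigma+60\eps$. Letting $\eps\to0$ proves \eqref{e-pack}.

If $\tau$ is not exceptional, then $\{E\cap f(F_\tau):f\text{ affine}\}$ is uniformly thin by Lemma \ref{lem-comb}. When $D<1$ we may take $\sigma=D$ in \eqref{e-pack}. This proves (i) and the last assertion of the theorem.

Suppose now that $\gamma(\tau)>\max\{0,D(\tau)-1\}$. Since $D(\cdot)$ is continuous, $\tau$ belongs to the set in \eqref{e-pack} for some interval $\mathcal I$ with rational endpoints and some rational $\sigma<1$. So these $\tau$ form a Lebesgue null set. For all other $\tau$, Lemma \ref{lem-tube}(i) gives the upper bound in (ii). The lower bound is trivial if $D(\tau)\le1$. If $D(\tau)>1$, it is Marstrand's slicing theorem \cite{Ma} for $E\times F_\tau$, which has positive and finite $D(\tau)$-dimensional Hausdorff measure.
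\end{proof}

\section{Sets invariant under multiplication by integers}\label{S-5}

Let $A,B$ be as in Theorem \ref{thm-slopes}. We first reduce to strongly separated self-similar sets.

Since $A$ is closed and has dimension less than $1$, it misses some periodic point $c$ of $\times p$, say of period $k$. The set $A'=A-c\pmod1$ is closed, is $\times p^k$-invariant and misses $0$. Let $P$ be a large power of $p^k$, and let $\mathcal A$ be the set of digits $a$ such that $A'$ meets $[a/P,(a+1)/P]$. Then $0,P-1\notin\mathcal A$; we enlarge $\mathcal A$ to two digits if necessary, keeping this property. The attractor $E$ of $\{(x+a)/P:a\in\mathcal A\}$ contains $A'$, and it satisfies the SC because $E\subset(0,1)$. The box and Hausdorff dimensions of $A'$ coincide \cite{Fu67}, so $\dim_HE$ is as close to $\dim_HA$ as we wish.

Thus $A$ is covered by two translates of $E$. In the same way $B$ is covered by two translates of a strongly separated self-similar set $F$ with ratio $1/Q$, where $Q$ is a power of $q$. We arrange that $D=\dim_HE+\dim_HF<1$. Every set $A\cap(tB+s)$ is covered by four translates of sets of the form $E\cap(tF+s')$.

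We regard $F$ as $F_1$ in a family $F_\tau$ and take $\mathcal I=\{1\}$. By \eqref{e-SW} and Lemma \ref{lem-tube}(ii), $\gamma(1)=0$. So Proposition \ref{prop-count} applies with $\gamma=0$, $\sigma=D$ and Dirac masses, and it gives the following.

\begin{lem}\label{lem-slopes}
For each $\kappa\in(D,1)$ there are $J,\Lambda$ with this property. Let $\Theta_T$ be the set of $t$ such that some normalized $(1,t,s)$ carries a $(J,\Lambda)$-tree of resolution $T$. Then $\Theta_T$ meets at most $2^{\kappa L}$ intervals of $\D_L$ whenever $L\ge\Lambda T$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-slopes}]
Renormalization multiplies the slope by a number $P^iQ^{-j}$. By Lemma \ref{lem-slopes}, the set
\[
\Theta'=\bigcup_{T\in\N}\ \bigcup_{i,j\ge0}P^{-i}Q^j\,\Theta_T
\]
has packing dimension at most $\kappa$. For nonzero $t\notin\Theta'$, Lemma \ref{lem-comb} shows that $\{E\cap(tF+s):s\in\R\}$ is uniformly thin. Hence so is $\{A\cap(tB+s):s\in\R\}$. We can take $\kappa$ arbitrarily close to $\dim_HA+\dim_HB$. Let $\Theta$ be the intersection of the corresponding sets $\Theta'$.
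\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
It suffices to bound the number of elements of $\mathcal P_N$ that meet $E\cap(tF+s)$, uniformly in $t\ne0$ and $s$. Fix $\kappa,J,\Lambda$ as in Lemma \ref{lem-slopes}, and an integer $C$ as in Lemma \ref{lem-comb}. Constants may now depend on all of these. Put
\[
l=\lfloor c\log N\rfloor,\qquad L=\Lambda(l+C),
\]
where $c>0$ is a small constant. Call $i\ge0$ \emph{bad} if $tP^iQ^{-j}\in\Theta_{l+C}$ for some $j$.

We first count the bad indices. Put $\vartheta=\log P/\log Q$. If $i$ is bad, then $i\vartheta\bmod1$ lies in a fixed union of $O(2^{\kappa L})$ arcs of length $O(2^{-L})$, which depends on $t$ but not on $i$. By Baker's theorem on linear forms in logarithms \cite{Ba}, there are $c_0,\mu>0$ with $|r\vartheta-a|\ge c_0r^{-\mu}$ for all integers $r\ge1$ and $a$. With Dirichlet's theorem this gives a reduced fraction $a/r$ such that
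\[
|\vartheta-a/r|<r^{-2},\qquad2^L\le r\le O(2^{\mu L}).
\]
Among any $r$ consecutive values of $i$, an arc of length $O(2^{-L})$ therefore receives $O(r2^{-L})$ of the points $i\vartheta$. If $c$ is small, then $r\le N$ for large $N$. So the number of bad $i$ with $i\log P\le2N$ is
\[
O(N2^{-(1-\kappa)L})=O(N^{1-c'})
\]
for some $c'>0$.

Now consider the levels $k\in l\Z\cap[0,N)$. Call $k$ \emph{bad} if $|i\log P-k|\le l+C$ for some bad $i$. There are $O(N^{1-c'})$ bad levels. If $k$ is not bad, then by Lemma \ref{lem-comb}(ii) the part of $E\cap(tF+s)$ in any element of $\mathcal P_k$ meets at most $\exp((\log l)^C)$ elements of $\mathcal P_{k+l}$. If $k$ is bad we use the trivial bound $K^l$. Multiplying over $k$, the intersection meets at most
\[
\exp\Big((N/l+1)(\log l)^C+O(lN^{1-c'})\Big)
\]
elements of $\mathcal P_N$. Taking $N=\lceil\log(1/\delta)\rceil$ and increasing $C$ gives the theorem.
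\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-digits}]
Let $A$ and $B$ be the sets of points of $[0,1]$ having an expansion with digits in $\mathcal A$ and $\mathcal B$ respectively. Fix $a\in\mathcal A$ and $b\in\mathcal B$. Suppose that an integer $n$ of the required kind has $k$ digits in base $p$ and $j$ digits in base $q$. Then
\[
p^{-k}\Big(n+\frac a{p-1}\Big)\in A,\qquad q^{-j}\Big(n+\frac b{q-1}\Big)\in B.
\]
So for fixed $(k,j)$ these integers give a $p^{-k}$-separated subset of $A\cap f(B)$, for a single affine map $f$. Only $O(\log X)$ pairs $(k,j)$ occur for $n\le X$. Apply Theorem \ref{thm-rate} to each with $\delta=1/(2pX)$, and increase $C$.
\end{proof}

\end{document}
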